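\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{thmm}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\link}{\mathrm{Link}}

\begin{document}

\title[Rigid and Edge-Rigid Sets in Curve Complexes]
{Rigid and Edge-Rigid Sets in Curve Complexes of Non-Orientable Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of curves on a surface is rigid if all locally injective simplicial maps
from it to the curve complex come from homeomorphisms, and edge-rigid if all
edge-preserving maps do. We show that every compact connected non-orientable
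surface has a finite rigid set, of size linear in the genus $g$ and the number
$n$ of holes. It can be chosen edge-rigid exactly when
$(g,n)\neq(1,3),(2,2)$. For $g+n=4$, the curve complex is exhausted by finite
rigid sets, but not by edge-rigid sets.
\end{abstract}

\maketitle

\section{Introduction}

The curve complex $\CC(S)$ records which simple closed curves on a surface $S$
can be made disjoint. Apart from a few small surfaces, its automorphisms all come
from homeomorphisms. This is due to Ivanov~\cite{ivanov}, Korkmaz~\cite{korkmaz}
and Luo~\cite{luo} for orientable surfaces, and to Atalan--Korkmaz~\cite{ak} for
non-orientable ones.

Aramayona--Leininger~\cite{al1} found that, on an orientable surface, finitely
many curves already behave in this way. We identify a set $X$ of vertices with
the full subcomplex that it spans. A nonempty set $X$ is \textit{rigid} if every
simplicial map $X\to\CC(S)$ that is locally injective, that is, injective on the
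star of each vertex, is induced by a homeomorphism of $S$. We call $X$
\textit{edge-rigid} if the same holds for every \textit{edge-preserving} map,
that is, every map sending edges to edges. Edge-rigid sets are rigid.

Let $N_{g,n}$ be the compact connected non-orientable surface of genus $g$ with
$n$ holes. For $g+n\neq4$, Ilb{\i}ra--Korkmaz~\cite{ik} constructed a finite rigid
set in $\CC(N_{g,n})$. Its size is quadratic in $g+n$, and the inducing
homeomorphism is determined up to an involution. They left open whether a finite
rigid set exists when $g+n=4$. In this paper we answer that question, reduce the
size to its optimal order, and determine when local injectivity can be dropped.

\begin{thmm}
Let $g\geq1$, $n\geq0$ and $N=N_{g,n}$.
\begin{enumerate}
\item The complex $\CC(N)$ contains a rigid set $X$ with at most $30g+4n$
vertices. If $g+n\geq4$, the homeomorphism inducing a given map on $X$ is unique
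up to isotopy.
\item The set $X$ can be chosen edge-rigid unless $(g,n)$ is $(1,3)$ or $(2,2)$.
In these two cases $\CC(N)$ has no edge-rigid set, finite or infinite.
\item If $g+n\geq4$, every rigid set has at least $2g+n-2$ vertices.
\end{enumerate}
\end{thmm}

We have not tried to optimize the constants. In the case omitted in~\cite{ik} we
prove more.

\begin{theorem}\label{thm:four}
Let $g\geq1$, $g+n=4$ and $N=N_{g,n}$.
\begin{enumerate}
\item The complex $\CC(N)$ is the union of an increasing sequence of finite rigid
sets with trivial pointwise stabilizers in the mapping class group.
\item There is an edge-preserving map $\CC(N)\to\CC(N)$ that is not injective.
Hence $\CC(N)$ is not an increasing union of edge-rigid sets.
\end{enumerate}
\end{theorem}

The closest earlier results are the following. Exhaustions by finite rigid sets
were obtained by Aramayona--Leininger~\cite{al2} for orientable surfaces, by
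Irmak~\cite{irmak} for $g+n\geq5$ and $(g,n)=(3,0)$, and by
Szepietowski~\cite{szep} for $(g,n)=(1,3)$. The last of these is the case $g=1$
of Theorem~\ref{thm:four}(1), and it starts our induction. For $N_{2,2}$,
$N_{3,1}$ and $N_{4,0}$, Stukow--Szepietowski~\cite{ss} proved that automorphisms
of the whole complex are induced by homeomorphisms. Edge-preserving maps were
studied on orientable surfaces by Hern\'andez Hern\'andez~\cite{hh} and
Irmak~\cite{irmakedge}. On closed non-orientable surfaces of genus at least $6$,
Hern\'andez Hern\'andez--Hidber~\cite{hhh} showed that an edge-preserving self-map
is induced by a homeomorphism provided that it is locally injective on a certain
finite set.

Several of our methods are borrowed. Induction by cutting along a one-sided curve
is used in~\cite{ak,ik,ss}. Enlarging rigid sets by taking overlapping unions and
by adding uniquely determined curves is due to~\cite{al2}. The use of pentagons
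goes back to~\cite{korkmaz,luo}, and colorings of curve graphs of orientable
surfaces are studied in~\cite{ggv}.

The paper is organized as follows. Section~\ref{sec:prelim} collects background
material. Section~\ref{sec:Y} constructs an edge-rigid set for $N_{1,4}$, and
Section~\ref{sec:big} uses one copy of it for each crosscap to treat $g+n\geq5$.
Sections~\ref{sec:rigid} and~\ref{sec:edge} deal with rigid and edge-rigid sets
for $g+n=4$. The Main Theorem is deduced in Section~\ref{sec:main}, and
Theorem~\ref{thm:four}(2) is proved in Section~\ref{sec:fold}.

\section{Preliminaries}\label{sec:prelim}

We write $N_{0,n}$ for the sphere and $S_{1,n}$ for the torus with $n$ holes.
Holes are treated as marked points when convenient. The group $\Mod(S)$ consists
of the isotopy classes of all homeomorphisms of $S$; these may permute the holes
and reverse orientation. Stabilizers are always pointwise. Throughout,
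$N=N_{g,n}$ with $g\geq1$, and $m=g+n$.

\subsection{Curves and links}
The vertices of $\CC(S)$, called \textit{curves}, are the isotopy classes of
simple closed curves that bound neither a M\"obius band nor a disc with at most
one hole. Two distinct curves are \textit{adjacent}, or \textit{neighbors}, if
they have disjoint representatives. Simplices are sets of pairwise adjacent
curves. To put several curves or arcs in minimal position at once, we use
geodesic representatives. In a \textit{coloring} of a set of curves, adjacent
curves must receive different colors.

For a simplex $\sigma$, let $S_\sigma$ be $S$ cut along $\sigma$. Then
$\link(\sigma)$ is the join of the curve complexes of the components of
$S_\sigma$. Suppose that $\sigma$ and $\sigma'$ consist of one-sided curves. A
homeomorphism $N_\sigma\to N_{\sigma'}$ taking the holes created by $\sigma$ to
those created by $\sigma'$ descends to $N$ after an isotopy. The resulting mapping
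class is well defined, because the mapping class group of a M\"obius band relative
to its boundary is trivial.

We use the following descriptions; see~\cite{schar} and~\cite[Section~2]{szep}.
\begin{itemize}
\item The complexes $\CC(N_{0,4})$ and $\CC(S_{1,1})$ have no edges.
\item The complex $\CC(N_{1,2})$ consists of two one-sided curves meeting once.
\item The complex $\CC(N_{2,1})$ consists of a bi-infinite path of one-sided
curves and one isolated vertex, which is two-sided and nonseparating.
\item Every edge of $\CC(N_{1,3})$ joins a one-sided curve to a two-sided curve,
and there are no $4$-cycles.
\end{itemize}
In particular, all of these complexes are bipartite graphs.

\subsection{Cut systems and frames}
A \textit{cut system} of $N$ is a simplex $\sigma$ consisting of $g$ one-sided
curves. Then $N_\sigma$ is a sphere with $m$ holes, so every bijection between
two cut systems is induced by a homeomorphism. For $g\geq2$, a one-sided curve is
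\textit{essential} if its complement is non-orientable, or equivalently if it
lies in a cut system. Such curves form one orbit of $\Mod(N)$. If $g$ is even,
all one-sided curves are essential.

\begin{lemma}\label{lem:top}
Let $m\geq3$. A simplex $P$ of $\CC(N)$ has at most $2g+n-3$ vertices. Suppose
that equality holds, in which case we call $P$ \emph{top dimensional}.
\begin{enumerate}
\item $P$ consists of a cut system and $m-3$ separating curves.
\item If $a\in P$ is one-sided, then $\link(P\setminus\{a\})=\CC(N_{1,2})$.
\item If $a,b\in P$ are distinct and $\link(P\setminus\{a,b\})$ is not bipartite,
then $a$ and $b$ are two-sided, they lie on a common pair of pants of $P$, and
this link is $\CC(N_{0,5})$.
\end{enumerate}
\end{lemma}

\begin{proof}
A pants decomposition has $m-2$ pairs of pants. If it has $r$ one-sided and $s$
two-sided curves, then $r+2s+n=3(m-2)$ and $r\leq g$. This gives the bound and
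(1), and (2) follows. In (3), if $a$ and $b$ lie on no common pair of pants, the
link is a join of two complexes without edges. Otherwise it is $\CC(N_{0,5})$,
$\CC(N_{1,3})$ or $\CC(N_{2,1})$, according as none, one or both of $a,b$ are
one-sided.
\end{proof}

When $m=4$, a \textit{frame} is a cut system together with three distinct
vertices of its link.

\begin{lemma}\label{lem:frame}
Let $m=4$. Every frame has trivial stabilizer in $\Mod(N)$. A simplex with $g$
vertices whose link has at least three vertices is a cut system.
\end{lemma}

\begin{proof}
The group $\Mod(N_{0,4})$ acts on the curves, identified with
$\mathbb Q\cup\{\infty\}$, through $\mathrm{PGL}_2(\Z)$. The kernel is a Klein
four-group permuting the holes freely~\cite[Section~2.2]{fm}. Thus a class fixing
three curves and one hole is trivial. This proves the first assertion. For the
second, add one vertex of the link and apply Lemma~\ref{lem:top}(1) and (2).
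\end{proof}

\subsection{The model}\label{sec:model}
We use the model of~\cite{ik}. Let $\Sigma$ be a round sphere with small round
holes $z_1,\dots,z_m$ centered, in this order, on the equator. Identifying
antipodal points on $z_1,\dots,z_g$ gives $N$, together with a cut system
$\{\alpha_1,\dots,\alpha_g\}$. The reflection in the equator induces an involution
of $N$. We denote both maps by $\iota$. Let $[a,b]$ be the $\iota$-invariant curve
that crosses the equator twice and surrounds $z_a,z_{a+1},\dots,z_b$.

\subsection{Spheres with five or six holes}\label{sec:spheres}
Place the holes of $N_{0,k}$ on the equator as above, and let $\A_k$ be the set of
reflection-invariant curves surrounding cyclically consecutive holes. They
correspond to the diagonals of a $k$-gon, and two of them are adjacent when the
diagonals do not cross. Thus $\A_5$ is a pentagon.

\begin{theorem}[{\cite[Theorem~3.1]{al1}}]\label{thm:al}
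For $k\geq5$, every locally injective simplicial map $\A_k\to\CC(N_{0,k})$ is
induced by a unique orientation preserving mapping class.
\end{theorem}

\begin{lemma}\label{lem:polygon}
For $k=5,6$, the same holds for every edge-preserving map.
\end{lemma}

\begin{proof}
It suffices to prove injectivity. Identifying two nonadjacent vertices of a
pentagon creates a triangle, and $\CC(N_{0,5})$ has no triangles. Two crossing
diagonals of a hexagon lie in a pentagon in the link of a third diagonal, and
links of vertices in $\CC(N_{0,6})$ have no triangles.
\end{proof}

We identify an arc joining two distinct marked points with the boundary of its
regular neighborhood. Every vertex of $\CC(N_{0,5})$ is such an arc, and two arcs
are adjacent when they are disjoint, endpoints included. Two distinct vertices of
$\CC(N_{0,5})$ have at most one common neighbor, since two distinct curves fill a
four-holed sphere. By Lemma~\ref{lem:polygon}, nonconsecutive vertices of a
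pentagon are arcs with disjoint interiors and exactly one common endpoint.

Let $\Theta$ be the graph with vertices $a_i,b_i,c_i$ $(i=1,2,3)$ and edges
$a_ic_i$, $b_ic_i$ and $a_ib_j$ $(i\neq j)$.

\begin{lemma}\label{lem:theta}
Edge-preserving maps $\Theta\to\CC(N_{0,5})$ exist and are injective. Any two of
them differ by a unique element of $\Mod(N_{0,5})$. The images of $a_1,a_2,a_3$
have four endpoints altogether.
\end{lemma}

\begin{proof}
Mark two poles and three points $x_1,x_2,x_3$ on the equator. Let $a_i$ and $b_i$
join $x_i$ to the two poles, and let $c_i$ be the equatorial arc joining the other
two points and missing $x_i$. This gives an injective edge-preserving map.

Consider any edge-preserving map, and denote vertices and their images by the same
letters. Any two of the six vertices $a_i,b_j$ lie on a pentagon
$c_ia_ib_ja_lb_i$ with $\{i,j,l\}=\{1,2,3\}$. Hence these six arcs have disjoint
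interiors, and two of them that are not adjacent in $\Theta$ share exactly one
endpoint. The arcs $a_i$ cannot form a triangle, since $b_1$ meets $a_1$ and
misses $a_2$ and $a_3$. So they join one point to three distinct points $x_i$, and
$b_i$ joins $x_i$ to the fifth point. The six arcs cut the sphere into three
discs. By the Alexander method, a unique mapping class carries the first example
to these arcs. Finally, $c_i$ is the only common neighbor of $a_i$ and $b_i$.
\end{proof}

The hyperelliptic involution of $S_{1,2}$ interchanges the two holes. The quotient
is a sphere with five marked points: four branch points and the image $*$ of the
holes. The covering induces an isomorphism $\CC(S_{1,2})\cong\CC(N_{0,5})$, under
which separating curves correspond to arcs ending at $*$. It also identifies
$\Mod(S_{1,2})$, modulo the involution, with the stabilizer of $*$ in
$\Mod(N_{0,5})$; see~\cite{luo}.

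\section{The Four-Holed Projective Plane}\label{sec:Y}

Let $M=N_{1,4}$ be the quotient of the surface of a cube by the antipodal map,
with the vertices as marked points $1,2,3,4$. In this section
$\{i,j,k,l\}=\{1,2,3,4\}$.

The edges $e_{ij}$ form a complete graph with three square faces. Let
$Q_{ij}=Q_{kl}$ be the face in which $i$ is opposite to $j$, and let $d_{ij}$ be
its diagonal joining $i$ to $j$. Let $T_{ij}\subset Q_{ij}$ be the triangle with
sides $e_{ik},e_{il},d_{kl}$, and let $t_{ij}$ be the boundary of a regular
neighborhood of $T_{ij}$. The six edges, six diagonals and twelve curves $t_{ij}$
form a set $Y'$ of two-sided curves.

The three faces and the four sets $D_i=T_{ij}\cup T_{ik}\cup T_{il}$ are embedded
closed discs, each containing all the marked points. For each of these seven discs
$D$, let $\gamma_D$ be the core of the M\"obius band $M\setminus D$. Let $Y_D$
consist of the elements of $Y'$ whose defining arc or triangle lies in $D$. Thus
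$Y_D\subset\link(\gamma_D)=\CC(N_{0,5})$, and the sets $Y_D$ cover $Y'$. Let $Y$
consist of $Y'$ and the seven curves $\gamma_D$. It has $31$ vertices.

\begin{lemma}\label{lem:YD}
Each $Y_D$ contains a pentagon and is edge-rigid in $\CC(N_{0,5})$.
\end{lemma}

\begin{proof}
The set $Y_{D_i}$ is a copy of $\Theta$, with $a_j=e_{ij}$, $b_j=t_{ij}$ and
$c_j=d_{kl}$ for $j\neq i$. The set $Y_{Q_{13}}$ consists of the copy
\[
(a_j)=(e_{12},e_{23},t_{42}),\quad (b_j)=(e_{14},e_{34},t_{24}),\quad
(c_j)=(t_{13},t_{31},d_{13})
\]
and the curve $d_{24}$, which is the only common neighbor of $t_{13}$ and $t_{31}$
in $\CC(N_{0,5})$. The other faces are symmetric. Now apply
Lemma~\ref{lem:theta}.
\end{proof}

A two-sided curve $c$ on $M$ bounds a disc with two or three marked points. Put
$\lambda(c)=\{i,j\}$ if these are $i,j$, and $\lambda(c)=\{l,*\}$ if they are
$i,j,k$. For any one-sided neighbor $\gamma$ of $c$, the pair $\lambda(c)$
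consists of the endpoints of $c$ as an arc of $M_\gamma$, where $*$ is the new
hole. For instance, $\lambda(t_{ij})=\{j,*\}$.

\begin{lemma}\label{lem:labels}
Suppose that each disc $D$ is assigned a permutation $\pi_D$ of $\{1,2,3,4,*\}$,
and that $\pi_D(\lambda(c))=\pi_{D'}(\lambda(c))$ for $c\in Y_D\cap Y_{D'}$. Then
all $\pi_D$ are equal.
\end{lemma}

\begin{proof}
The sides of $T_{ij}$ lie in both $Q_{ij}$ and $D_i$, so $\pi_{Q_{ij}}$ and
$\pi_{D_i}$ agree on $i,k,l$. In particular $\pi_Q(i)=\pi_{D_i}(i)$ for every face
$Q$ and every $i$. Hence the three faces carry the same permutation. Varying $j$
shows that $\pi_{D_i}$ is equal to it as well.
\end{proof}

\begin{lemma}\label{lem:nomap}
There is no edge-preserving map from $Y'$ to $\CC(N_{0,5})$, and none from $Y$ to
the join of $\CC(N_{0,5})$ and $\CC(N_{1,2})$.
\end{lemma}

\begin{proof}
Let $\psi:Y'\to\CC(N_{0,5})$ be edge-preserving. It is induced by a homeomorphism
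on each $Y_D$. By Lemma~\ref{lem:labels}, we can label the marked points of the
target so that $\psi(c)$ has endpoints $\lambda(c)$ for all $c$. Any two edges of
$M$ lie in a common face, so the six arcs $\psi(e_{ij})$ have disjoint interiors.
They form the $1$-skeleton of a tetrahedron.

Suppose that $*$ lies in the face with vertices $i,k,l$, and let $a$ be the arc in
this face from $*$ to $i$. Both $a$ and $\psi(t_{ji})$ are adjacent to
$\psi(e_{jk})$ and $\psi(e_{jl})$, so $\psi(t_{ji})=a$. Both $\psi(d_{kl})$ and
$\psi(e_{kl})$ are adjacent to $a$ and $\psi(e_{ij})$, so they are equal. Hence
the arc $\psi(t_{ij})$, which joins $j$ to $*$, misses the whole boundary of the
face containing $*$. This is impossible.

In the join, the link of a vertex of $\CC(N_{0,5})$ is bipartite. Since $Y_D$
contains a pentagon, an edge-preserving map on $Y$ must send each $\gamma_D$ into
$\CC(N_{1,2})$. It then sends $Y'$ into $\CC(N_{0,5})$, which we have just
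excluded.
\end{proof}

\begin{proposition}\label{prop:Y}
The set $Y$ is edge-rigid in $\CC(M)$.
\end{proposition}

\begin{proof}
Let $\phi:Y\to\CC(M)$ be edge-preserving. Two-sided curves on $M$ have bipartite
links, so every $\phi(\gamma_D)$ is one-sided. By Lemma~\ref{lem:nomap},
\begin{equation}\label{eq:notequal}
\text{the seven curves $\phi(\gamma_D)$ are not all equal.}
\end{equation}
On $Y_D$, the map $\phi$ is induced by a homeomorphism
$M_{\gamma_D}\to M_{\phi(\gamma_D)}$. By Lemma~\ref{lem:labels}, there is a
permutation $\pi$ with $\lambda(\phi(c))=\pi(\lambda(c))$ for all $c\in Y'$.

Suppose that $\pi(r)=*$ for some $r\neq*$. If $j\neq r$, then $\phi(t_{ij})$
surrounds two marked points, so its link is $\CC(N_{1,3})$. In this link,
$\phi(\gamma_{Q_{ij}})$ and $\phi(\gamma_{D_i})$ are both adjacent to the distinct
vertices $\phi(e_{ik})$ and $\phi(e_{il})$. As there are no $4$-cycles,
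$\phi(\gamma_{Q_{ij}})=\phi(\gamma_{D_i})$. Taking $i=r$ shows that the three
faces give the same curve. Taking any other $i$, with $j\notin\{i,r\}$, shows that
$D_i$ gives it too. This contradicts~\eqref{eq:notequal}. Therefore $\pi(*)=*$.

As in the previous proof, the arcs $\phi(e_{ij})$ now form an embedded complete
graph $\Gamma$ on the four marked points. Each $4$-cycle of $\Gamma$ misses a
one-sided curve $\phi(\gamma_Q)$, so it bounds a disc in the projective plane. The
sum modulo $2$ of two distinct $3$-cycles is a $4$-cycle. Hence the $3$-cycles are
either all two-sided or all one-sided.

In the first case a regular neighborhood of $\Gamma$ is orientable. Its boundary
curves separate the projective plane, so some complementary region contains a
one-sided curve $\gamma$. Up to isotopy, only one one-sided curve misses a given
spanning tree of $\Gamma$, because the complement of the tree is a M\"obius band.
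Each $\phi(\gamma_D)$ misses a spanning tree, and is therefore equal to $\gamma$.
This again contradicts~\eqref{eq:notequal}.

So all $3$-cycles are one-sided. The disc bounded by a $4$-cycle then contains no
other edge of $\Gamma$, and is a face of $\Gamma$. The graph isomorphism
$e_{ij}\mapsto\phi(e_{ij})$ thus extends over the three faces to an embedding of
the projective plane in itself, which must be a homeomorphism. Composing with its
inverse, we may assume that $\phi$ fixes every $e_{ij}$. Then $\phi$ fixes each
$\gamma_D$, by the remark on spanning trees. In $\link(\gamma_{Q_{ij}})$, the
curve $t_{ij}$ is the only common neighbor of $e_{ik}$ and $e_{il}$, and $d_{kl}$
is the only common neighbor of $t_{ij}$ and $t_{ji}$. Hence $\phi$ fixes $Y$.
\end{proof}

\section{Edge-Rigid Sets for $g+n\geq5$}\label{sec:big}

Let $m\geq5$. We first find a set that determines a homeomorphism of the sphere
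$\Sigma$. We then add copies of $Y$ to distinguish crosscaps from holes.

\subsection{The curves on the sphere}
Put $\sigma=\{\alpha_1,\dots,\alpha_g\}$ and $\delta_j=[1,j]$. Define
\[
P=\sigma\cup\{\delta_2,\dots,\delta_{m-2}\},\qquad
B=P\cup\{[a,b]\mid 2\leq a<b\leq m-1,\ b-a\leq3\}.
\]
The simplex $P$ is top dimensional, and $B$ has $g+4m-15$ vertices. For
$2\leq j\leq m-1$, let $R_j\subset\Sigma$ be the pair of pants of $P$ containing
$z_j$. Whenever the indices make sense, put
\[
U_j=R_j\cup R_{j+1},\qquad V_j=U_j\cup R_{j+2},\qquad W_j=V_j\cup R_{j+3}.
\]
These are spheres with four, five and six holes. The set $B_j=B\cap\CC(V_j)$ is a
copy of $\A_5$, and $B\cap\CC(W_j)$ is a copy of $\A_6$.

\begin{lemma}\label{lem:B}
If $\phi:B\to\CC(N)$ is edge-preserving, then $\phi(\sigma)$ is a cut system, and
some homeomorphism $f:\Sigma\to N_{\phi(\sigma)}$ induces $\phi$ on
$B\setminus\sigma$. The stabilizer of $B$ in $\Mod(N)$ is generated by $\iota$.
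\end{lemma}

\begin{proof}
The simplex $\phi(P)$ is top dimensional, and $\phi$ maps the pentagon $B_j$ into
the link of $\phi(P\setminus\{\delta_j,\delta_{j+1}\})$. By Lemma~\ref{lem:top},
the curves $\phi(\delta_j)$ and $\phi(\delta_{j+1})$ are two-sided and lie on a
common pair of pants. This accounts for all $m-3$ two-sided curves of $\phi(P)$,
so $\phi(\sigma)$ is a cut system. If $m=5$, Lemma~\ref{lem:polygon} gives $f$.

Let $m\geq6$, and orient $\Sigma$ and $N_{\phi(\sigma)}$. The pairs of pants of
$\phi(P)$ bordering $\phi(\delta_j)$, $\phi(\delta_{j+1})$ or $\phi(\delta_{j+2})$
form a six-holed sphere $W_j'$, and $\phi$ maps $B\cap\CC(W_j)$ into $\CC(W_j')$.
By Lemma~\ref{lem:polygon}, this map is induced by an orientation preserving
homeomorphism $f_j:W_j\to W_j'$. By uniqueness in the same lemma, $f_j$ and
$f_{j+1}$ are isotopic on $V_{j+1}=W_j\cap W_{j+1}$. Isotope $f_3,f_4,\dots$ in
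turn so that each agrees with its predecessor on the overlap. They combine to a
map $f$ that sends $\delta_j$ to $\phi(\delta_j)$ and sends each $R_j$
homeomorphically onto a pair of pants of $\phi(P)$. Every such pair of pants
borders some $\phi(\delta_j)$, and hence lies in the image. There are $m-2$ of
them on each side, so $f$ is a homeomorphism.

Finally, $B$ contains the equatorial arcs from $z_a$ to $z_{a+1}$ for
$1\leq a<m$, the first and last being $\delta_2$ and $\delta_{m-2}$. They cut
$\Sigma$ into a disc. By the Alexander method, only the identity and $\iota$ fix
all of them.
\end{proof}

\subsection{The curves through the crosscaps}
For $1\leq i\leq g$, put $j(i)=\max(2,\min(i,m-3))$. Then $z_i$ is a hole of
$V_{j(i)}$. Restoring the crosscap at $z_i$ turns $V_{j(i)}$ into an
$\iota$-invariant copy $M_i$ of $N_{1,4}$.

Let $Q=Q_{13}$. In $M_{\gamma_Q}$, the set $Y_Q$ consists of the sides and
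diagonals of $Q$ and four arcs outside $Q$ joining $*$ to the corners. It contains
the pentagon $e_{12},e_{34},t_{31},e_{23},t_{24}$. Each vertex of this pentagon
has three neighbors in $Y_Q$. As arcs these form a triangle, so as curves they
pairwise meet twice.

By Lemma~\ref{lem:polygon} and the rotational symmetry of $\A_5$, there is a
homeomorphism $M\to M_i$ taking $\gamma_Q$ to $\alpha_i$ and this pentagon to
$B_{j(i)}$. Let $Y_i$ be the image of $Y$.

Exactly two curves of $U_k$ meet each of $\delta_k$ and $[k,k+1]$ twice, and
$\iota$ interchanges them. By the description of $Y_Q$, the set $Y_i$ contains one
of them for $k=j(i)$ and one for $k=j(i)+1$. Note that $j(i+1)$ is one of these
two values. Replacing $Y_{i+1}$ by $\iota(Y_{i+1})$ if necessary, successively for
$i=1,\dots,g-1$, we arrange that
\begin{equation}\label{eq:overlap}
\text{$Y_i\cap Y_{i+1}$ contains a curve that is not fixed by $\iota$.}
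\end{equation}

\begin{proposition}\label{prop:big}
The set $X=B\cup Y_1\cup\dots\cup Y_g$ is edge-rigid, has trivial stabilizer, and
has at most $30g+4n-15$ vertices.
\end{proposition}

\begin{proof}
Each $Y_i$ has six vertices in $B$, so $|X|\leq g+4m-15+25g$.

Let $\phi:X\to\CC(N)$ be edge-preserving, and take $f$ from Lemma~\ref{lem:B}. Fix
$i$ and put $j=j(i)$. Then $\phi(Y_i)$ lies in the link of
$\phi(P\setminus\{\alpha_i,\delta_j,\delta_{j+1}\})$. If $\phi(\alpha_i)$ were not
a hole of $f(V_j)$, this link would be the join excluded by Lemma~\ref{lem:nomap}.
So it is the curve complex of a four-holed projective plane, and
Proposition~\ref{prop:Y} shows that $\phi|_{Y_i}$ is induced by a homeomorphism
$h_i$ from $M_i$ onto that surface. After cutting along $\alpha_i$, the map $h_i$
agrees with $f$ on $B_j$. It is therefore isotopic on $V_j$ to $f$ or to $f\iota$.
Since $\iota$ preserves every hole, $f(z_i)$ is the hole created by
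$\phi(\alpha_i)$.

Thus $f$ descends to $N$, and we may assume that $\phi$ fixes $B$. On each $Y_i$,
the map $\phi$ now agrees with the identity or with $\iota$.
By~\eqref{eq:overlap}, the alternative is the same for all $i$. Hence $\phi$ is
induced by the identity or by $\iota$. The stabilizer of $X$ is trivial by
Lemma~\ref{lem:B}, because $\iota$ does not fix $Y_1$.
\end{proof}

\section{Rigid Sets for $g+n=4$}\label{sec:rigid}

In this section and the next, $g+n=4$. We start from the following result.

\begin{theorem}[{\cite[Theorem~1.1 and Section~3]{szep}}]\label{thm:szep}
The complex $\CC(N_{1,3})$ is an increasing union of finite rigid sets. One rigid
set $Z$ consists of four one-sided curves that pairwise meet once, together with
the six two-sided curves adjacent to two of them.
\end{theorem}

The three neighbors in $Z$ of a one-sided vertex pairwise meet twice~\cite{szep}.
Hence $Z$ contains a frame, and each pair of holes is surrounded by a curve of
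$Z$.

\subsection{Increasing the genus}

\begin{proposition}\label{prop:cone}
Let $g\geq2$ and let $\alpha$ be essential one-sided. There are finite sets
$L_0\subset\CC(N_\alpha)$ and $E\subset\CC(N)$, with $|E|\leq2$, such that
$\{\alpha\}\cup L\cup E$ is rigid in $\CC(N)$ whenever $L\supset L_0$ is rigid in
$\CC(N_\alpha)$. For $g=2$ one can take $L_0=Z$.
\end{proposition}

\begin{proof}
In each case $L_0$ will contain a frame of $N_\alpha$, which forms a frame of $N$
together with $\alpha$. Let $\phi$ be a locally injective simplicial map on
$\{\alpha\}\cup L\cup E$. By Lemma~\ref{lem:frame}, $\phi(\alpha)$ lies in a cut
system, so we may assume that $\phi(\alpha)=\alpha$. Then $\phi|_L$ is induced by
a homeomorphism $f$ of $N_\alpha$. Let $\Delta$ be the hole created by $\alpha$.
We must show that $f(\Delta)=\Delta$. After that we may assume that $\phi$ fixes
$\{\alpha\}\cup L$, and it remains to show that $\phi$ fixes $E$.

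Case $g=2$. Let $x_1,x_2$ be the holes of $N$, and let $s_i\in L_0=Z$ surround
$\Delta$ and $x_i$. The curve $s_i$ cuts $N$ into two copies of $N_{1,2}$. Its link
is a $4$-cycle formed by $\alpha$, two vertices of $Z$, and a fourth curve
$\varepsilon_i$. Put $E=\{\varepsilon_1,\varepsilon_2\}$.

By local injectivity, the link of $f(s_i)$ in $\CC(N)$ contains a $4$-cycle. A
curve surrounding $x_1$ and $x_2$ has link $\CC(N_{2,1})$, which has no cycles.
Hence $f^{-1}(\Delta)\in\{\Delta,x_i\}$ for both values of $i$, and
$f(\Delta)=\Delta$. Once $\phi$ fixes $\{\alpha\}\cup L$, it permutes the four
neighbors of $s_i$ and fixes three of them. So it fixes $\varepsilon_i$.

Case $g=3$. Let $s$ cut $N_\alpha=N_{2,2}$ into two copies of $N_{1,2}$. Let
$\beta,\beta'$ be the curves in the copy containing $\Delta$, and $\gamma,\gamma'$
those in the other copy. Include these five curves in $L_0$. In $N$, the curve $s$
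bounds a one-holed Klein bottle, whose path of one-sided curves has consecutive
vertices $\beta,\alpha,\beta',\varepsilon$. Put $E=\{\varepsilon\}$.

Suppose that $f(\Delta)\neq\Delta$. Then $f(\gamma),\alpha,f(\gamma')$ are
consecutive in the Klein bottle bounded by $f(s)$. The only common neighbors of
$f(s),f(\gamma),f(\gamma')$ are therefore $\alpha,f(\beta),f(\beta')$. But
$\alpha,\beta,\beta',\varepsilon$ are four common neighbors of $s,\gamma,\gamma'$
with distinct images. This contradiction gives $f(\Delta)=\Delta$. The link of
$\{s,\gamma,\beta'\}$ is $\{\alpha,\varepsilon\}$. So once $\phi$ fixes
$\{\alpha\}\cup L$, it fixes $\varepsilon$.

Case $g=4$. Here $\Delta$ is the only hole, and we take $E=\emptyset$.
\end{proof}

\subsection{Exhausting the curve complex}
Let $G\subset\CC(N)$ be the graph spanned by the essential one-sided curves.

\begin{lemma}\label{lem:conn}
For $g=2,3,4$, the graph $G$ is connected.
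\end{lemma}

\begin{proof}
Let $g$ be even, so that $n$ is even. We connect distinct one-sided curves $a,b$ by
induction on their intersection number $k$, the case $k=0$ being clear. If $k=1$,
a regular neighborhood of $a\cup b$ is $N_{1,2}$. Its complement has Euler
characteristic $-1$ and $n+2$ boundary components, so by parity it is not
orientable. It contains a one-sided curve adjacent to $a$ and $b$. If $k\geq2$,
take an arc $b'$ of $b$ between consecutive points of $a\cap b$. Together with the
two arcs of $a$ between its endpoints, it forms two simple closed curves whose sum
is $a$ modulo $2$. One of them is one-sided. After a perturbation, it meets $a$ at
most once and $b$ at most $k-1$ times.

Let $g=3$, and regard $N$ as the closed surface $\bar N$ with a marked point $p$.
The surface $\bar N$ is the torus $\R^2/\Z^2$ blown up at the origin, and all its
mapping classes are induced by $\mathrm{GL}_2(\Z)$~\cite{bc}. So every essential
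one-sided curve of $\bar N$ is isotopic to a line of rational slope through the
origin. Lines whose slopes are Farey neighbors become disjoint in $\bar N$, and the
Farey graph is connected.

It therefore suffices to connect two vertices of $G$ that are joined by an isotopy
$a_t$ in $\bar N$. By compactness, there are $0=t_0<\dots<t_r=1$ and one-sided
curves $b_j$ missing $p$ such that $b_j$ misses $a_t$ for $t_{j-1}\leq t\leq t_j$.
Perturb the curves $a_{t_j}$ off $p$. Then $a_{t_0},b_1,a_{t_1},\dots,b_r,a_{t_r}$
is a path in $G$.
\end{proof}

By the classification of surfaces, a curve $c$ on $N_{3,1}$ has one of five
types:
\[
\begin{array}{c|l|l}
\text{type}&c&N_c\\ \hline
O&\text{one-sided, essential}&N_{2,2}\\
W&\text{one-sided, not essential}&S_{1,2}\\
T&\text{two-sided, nonseparating}&N_{1,3}\\
K&\text{separating}&N_{1,2}\sqcup N_{2,1}\\
H&\text{separating}&N_{1,2}\sqcup S_{1,1}
\end{array}
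\]

Call a curve \textit{accessible} if it lies in the star of a vertex of $G$. Say
that a set $A$ \textit{determines} $c$ if $c$ is the only vertex adjacent to every
element of $A$. If a rigid set $X$ contains such an $A$, then $X\cup\{c\}$ is
rigid, since an edge-preserving map fixing $A$ fixes $c$.

\begin{lemma}\label{lem:determine}
Let $g\geq2$. Every curve is accessible, or is determined by finitely many
accessible curves, or is determined by finitely many curves of these two kinds.
\end{lemma}

\begin{proof}
A set of curves determines $c$ if it cuts $N$ into discs, once-holed discs, and one
annulus or M\"obius band with core $c$.

If $g$ is even, a curve $c$ that is not accessible is two-sided and nonseparating,
and $N_c$ is orientable. For $g=2$ we have $N_c=N_{0,4}$, and $c$ is determined by
two distinct curves of $N_c$ surrounding the two holes of $N$. Each bounds a
one-holed Klein bottle, and so is accessible. For $g=4$ we have $N_c=S_{1,2}$, and
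$c$ is determined by a chain of three nonseparating curves of $N_c$. Each of these
misses some curve that crosses $c$ once, and such a curve is one-sided.

Let $g=3$. Curves of types $O$ and $K$ are accessible. So are those of type $T$,
since they form one orbit, and one of them lies in the Klein bottle bounded by a
curve of type $K$. A curve of type $W$ is determined by a chain of three curves of
type $T$. A curve of type $H$ is determined by two curves meeting once on its side
$S_{1,1}$, which have type $T$, and the two curves on its side $N_{1,2}$, which
have type $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}(1)]
We show, by induction on $g$, that every finite set $A$ of curves lies in a finite
rigid set. This suffices, since $\CC(N)$ is countable and the first set in the
sequence can be required to contain a frame. The case $g=1$ is
Theorem~\ref{thm:szep}.

Let $g\geq2$. By Lemma~\ref{lem:determine}, we may assume that $A$ consists of
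accessible curves. By Lemma~\ref{lem:conn}, there is a finite connected subgraph
$G_0\subset G$ such that the stars in $\CC(N)$ of its vertices cover $A$.

For each edge $e=\{\alpha,\beta\}$ of $G_0$, we choose a finite set $F_e$ with
trivial stabilizer that lies in the stars of both $\alpha$ and $\beta$. If $e$
extends to a cut system, take a frame containing that cut system. Otherwise $g=4$
and $N_e=S_{1,2}$, and we take $e$ together with a copy of $\Theta$ in
$\CC(S_{1,2})$. Its stabilizer is trivial by Lemma~\ref{lem:theta}, because the
hyperelliptic involution interchanges the two holes.

By the induction hypothesis and Proposition~\ref{prop:cone}, for each vertex
$\alpha$ of $G_0$ there is a finite rigid set $X_\alpha$ containing the part of $A$
in the star of $\alpha$ and all $F_e$ with $\alpha\in e$. A locally injective
simplicial map on $\bigcup X_\alpha$ is induced on $X_\alpha$ by some
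$f_\alpha\in\Mod(N)$. For an edge $e=\{\alpha,\beta\}$, the classes $f_\alpha$ and
$f_\beta$ agree on $F_e$, and hence are equal. As $G_0$ is connected,
$\bigcup X_\alpha$ is rigid.
\end{proof}

\section{Edge-Rigid Sets for $g+n=4$}\label{sec:edge}

A top dimensional simplex now has $g+1$ vertices. For $g\leq2$ the whole complex
can be colored with $g+1$ colors, and this rules out edge-rigid sets. For $g=3$ we
find a finite set that needs more than four colors, and this property controls the
topological types of its image.

\subsection{The cases $g=1$ and $g=2$}

\begin{proposition}\label{prop:color}
If $g\leq2$, then $\CC(N)$ can be colored with $g+1$ colors, and it contains no
edge-rigid set.
\end{proposition}

\begin{proof}
The complex $\CC(N_{1,3})$ is bipartite. Let $g=2$. Then $H_1(N;\Z/2)$ has a basis
$a_1,a_2,z$, where $\{a_1,a_2\}$ is a cut system and $z$ is the class of either
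hole. Give color $0$ to the separating curves. No two of them are adjacent, since
each side of such a curve has Euler characteristic $-1$ and contains no separating
curve. Give color $i$ to the one-sided curves of class $a_i$ or $a_i+z$. Two of
these with the same color have odd intersection number.

A two-sided nonseparating curve $c$ has class $a_1+a_2$ or $a_1+a_2+z$. Color it
$1$ or $2$ accordingly. It meets every one-sided curve. If $c'$ is a nonseparating
neighbor of $c$, then $c'$ separates the two copies of $c$ in $N_c=N_{0,4}$. Thus
$c$, $c'$ and a hole bound a pair of pants, and $c,c'$ have different colors.

In both cases, any bijection from the colors to the vertices of a top dimensional
simplex defines an edge-preserving self-map of $\CC(N)$. Such a map can send any
prescribed curve to a one-sided curve or to a two-sided one, as we please. So no
nonempty set is edge-rigid.
\end{proof}

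\subsection{The case $g=3$}
Here $\{i,j,l\}=\{1,2,3\}$. We obtain $N=N_{3,1}$ from the torus
\[
\mathbb T=\{(u_1,u_2,u_3)\in(\R/\Z)^3\mid u_1+u_2+u_3=0\}
\]
by blowing up the origin and marking the point $p=(\frac13,\frac13,\frac13)$. Let
$\eta_i(s)$ be the point with $u_i=-2s$ and $u_j=u_l=s$. The segment
$\eta_i([0,\frac13])$ joins the origin to $p$. The segment
$I_i=\eta_i([\frac13,\frac23])$ joins $p$ to $-p$ and crosses the circle $u_i=0$
once. Define the following curves:
\begin{itemize}
\item $w$ is the exceptional curve of the blow-up;
\item $o_i$ is the circle $u_i=0$, passing through the crosscap;
\item $t_i^+$ is a circle $u_i=c$ with $0<c<\frac13$, and $t_i^-$ is such a circle
with $\frac13<c<1$;
\item $h_i$ bounds a regular neighborhood of $\eta_i([0,\frac13])$ in $\mathbb T$;
\item $k_i$ bounds a regular neighborhood of $o_i\cup I_i$ in the blow-up.
\end{itemize}
Their types are $W,O,T,H,K$, respectively. Comparing coordinates gives:
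\begin{enumerate}
\item[(a)] $\{o_1,o_2,o_3,k_i\}$, $\{o_i,t_i^+,t_i^-\}$ and $\{w,t_i^+,t_i^-\}$
are simplices;
\item[(b)] $k_i$ is adjacent to $t_i^-$, and $h_i$ is adjacent to
$w,t_i^+,t_j^-,t_l^-$.
\end{enumerate}
Let $\rho_i$ be the homeomorphism of $N$ given by $u\mapsto-u$, followed by a push
of $-p$ back to $p$ supported near $I_i$. On $I_i$ we have
$u_i\in[-\frac13,\frac13]$ and $u_j,u_l\in[\frac13,\frac23]$, and $-I_i=I_i$. Using
the circles $u_i=\frac12$, $u_j=\pm\frac16$ and $u_l=\pm\frac16$, we obtain:
\begin{enumerate}
\item[(c)] $\rho_i$ fixes $w,o_j,o_l,k_i,t_i^-$, interchanges $t_j^+$ with
$t_j^-$, and interchanges $t_l^+$ with $t_l^-$.
\end{enumerate}
Let $X_3$ consist of the $16$ curves above and all the curves $\rho_i(o_i)$,
$\rho_i(t_i^+)$, $\rho_i(h_i)$ and $\rho_i(k_j)$ with $j\neq i$. It has at most
$31$ vertices and contains the frame $\{o_1,o_2,o_3,k_1,k_2,k_3\}$. Each of its
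vertices of type $O$ or $K$ lies in a top dimensional simplex contained in $X_3$.
All its other vertices lie in the star of $w$.

\begin{lemma}\label{lem:five}
The set $X_3$ cannot be colored with four colors.
\end{lemma}

\begin{proof}
Suppose that it is colored by $0,1,2,3$, with $o_i$ of color $i$. By (a) and (c),
we find in turn that $k_i$ has color $0$, that $\rho_i(o_i)$ has color $i$, and
that $\rho_i(k_j)$ has color $0$. The curve $t_j^-$ is adjacent to $k_j$, and
$t_j^+$ is adjacent to $\rho_i(k_j)$. Thus $t_j^+$ and $t_j^-$ receive the two
colors other than $0$ and $j$. It follows that $w$ has color $0$. The curve
$\rho_1(t_1^+)$ is adjacent to $w$, $\rho_1(o_1)$ and $t_1^-$, so it has the color
of $t_1^+$.

Consider the colors of the triples
$(t_1^{\epsilon_1},t_2^{\epsilon_2},t_3^{\epsilon_3})$. One choice of signs gives
$(2,3,1)$, and the opposite choice gives $(3,1,2)$. One of these two choices has an
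odd number of plus signs. If it has a single plus sign, in position $i$, then by
(b) the neighbors of $h_i$ use all four colors. If it has three, the same is true
of $\rho_1(h_1)$, which is adjacent to $w,\rho_1(t_1^+),t_2^+,t_3^+$. Both cases
are impossible.
\end{proof}

\begin{lemma}\label{lem:fourcolors}
Let $v$ have type $O$ or $K$. The set consisting of the neighbors of $v$ and all
curves of types $O$ and $K$ can be colored with four colors.
\end{lemma}

\begin{proof}
The classes of $o_1,o_2,o_3$ form an orthonormal basis of $H_1(N;\Z/2)$. A curve of
class $o_1+o_2+o_3$ meets every one-sided curve. Hence a curve of type $O$ has the
class of some $o_i$, and we give it color $i$. Give color $0$ to the curves of type
$K$. As in Proposition~\ref{prop:color}, adjacent curves get different colors.

The neighbors of a curve of type $W$ have type $T$ or $H$, and those of a curve of
type $H$ have type $T$ or $W$. So the uncolored neighbors of $v$ have type $T$.
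Such a curve has class $o_j+o_l$ for some $j\neq l$, and is not adjacent to any
curve that we have colored $j$ or $l$. If $v$ has type $K$, there is only one such
neighbor, and we color it $j$. If $v$ has type $O$ and color $i$, then all of them
have class $o_j+o_l$. They are two-sided and nonseparating in $N_v=N_{2,2}$, so
they span a bipartite graph by the proof of Proposition~\ref{prop:color}. Color
this graph by $j$ and $l$.
\end{proof}

\begin{proposition}\label{prop:three}
The set $X_3$ is edge-rigid in $\CC(N_{3,1})$.
\end{proposition}

\begin{proof}
Let $\phi:X_3\to\CC(N)$ be edge-preserving. A top dimensional simplex consists of
curves of types $O$ and $K$. Hence $\phi$ sends vertices of type $O$ or $K$ to
vertices of type $O$ or $K$. If $\phi(w)$ had one of these types, then
$\phi(X_3)$ would lie in the set of Lemma~\ref{lem:fourcolors}, contradicting
Lemma~\ref{lem:five}. The link of $w$ contains the copy of $\Theta$ given by
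$a_i=t_i^-$, $b_i=h_i$, $c_i=t_i^+$, whereas curves of types $T$ and $H$ have
bipartite links. So $\phi(w)$ has type $W$, and we may assume that $\phi(w)=w$.

Identify $\link(w)=\CC(S_{1,2})$ with $\CC(N_{0,5})$. By Lemma~\ref{lem:theta},
$\phi|_\Theta$ is induced by some $f\in\Mod(N_{0,5})$. The curve $\phi(t_i^-)$ is
adjacent to $\phi(o_i)$, so it does not have type $H$. Therefore neither the arcs
$t_i^-$ nor their images end at $*$. Since these arcs have four endpoints
altogether, $f(*)=*$. One of the two lifts of $f$ preserves each hole of $S_{1,2}$,
and this lift descends to $N$. We may thus assume that $\phi$ fixes $w$ and
$\Theta$.

In $\link(w)$, the curve $\rho_i(h_i)$ is the only common neighbor of $t_j^+$ and
$t_l^+$, and $\rho_i(t_i^+)$ is the only common neighbor of $\rho_i(h_i)$ and
$t_i^-$. So both are fixed. The curves $t_i^\pm$ cut $N$ into a pair of pants and
a copy of $N_{1,2}$, so their common neighbors are $w$ and $o_i$. As $\phi(o_i)$
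does not have type $W$, it equals $o_i$. In the four-holed sphere obtained by
cutting along $o_1,o_2,o_3$, the curve $t_i^-$ contains an arc joining $o_j$ to
$o_l$. Only one curve of this sphere misses that arc, so
$\{o_1,o_2,o_3,t_i^-\}$ determines $k_i$. Hence $k_i$ is fixed. Transporting the
last two arguments by $\rho_i$ shows that $\rho_i(o_i)$, and then $\rho_i(k_j)$,
is fixed.
\end{proof}

\subsection{The case $g=4$}

\begin{proposition}\label{prop:closed}
Let $\alpha$ be a one-sided curve on $N_{4,0}$, and regard $X_3$ as a subset of
$\link(\alpha)=\CC(N_{3,1})$. Then $X_4=\{\alpha\}\cup X_3$ is edge-rigid.
\end{proposition}

\begin{proof}
Let $\phi$ be edge-preserving on $X_4$. Since $\phi(\alpha)$ lies in a top
dimensional simplex, it is either one-sided or cuts the surface into two copies of
$N_{2,1}$. In the second case its link is a join of two bipartite graphs, and can
be colored with four colors. This contradicts Lemma~\ref{lem:five}. So we may
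assume that $\phi(\alpha)=\alpha$. By Proposition~\ref{prop:three}, $\phi|_{X_3}$
is induced by a homeomorphism of $N_{3,1}$. It preserves the only hole, and hence
descends to $N_{4,0}$.
\end{proof}

\section{Proof of the Main Result}\label{sec:main}

\begin{proof}[Proof of the Main Theorem]
If $m\leq3$, every simplex with $g$ vertices is a cut system. For $m=3$ this is
Lemma~\ref{lem:top}. The complexes of $N_{1,0}$ and $N_{1,1}$ have one vertex each,
and that of $N_{2,0}$ consists of a cut system and an isolated
vertex~\cite{schar}. Hence a cut system is edge-rigid in all these cases.

If $m\geq5$, take the set of Proposition~\ref{prop:big}. If $m=4$, take the set $Z$
for $g=1$, the set $\{\alpha\}\cup Z\cup E$ of Proposition~\ref{prop:cone} for
$g=2$, and $X_3$ or $X_4$ for $g=3$ or $4$. These rigid sets have at most $10$,
$13$, $31$ and $32$ vertices. Each contains a frame, and so has trivial
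stabilizer. The last two are edge-rigid. Together with
Proposition~\ref{prop:color}, this proves (1) and (2).

For (3), let $X$ be a nonempty set with at most $2g+n-3$ vertices. Any injection
of $X$ into a top dimensional simplex is a locally injective simplicial map. As
$m\geq4$, that simplex has both one-sided and two-sided vertices. Some injection
therefore changes the topological type of a vertex, and $X$ is not rigid.
\end{proof}

Theorem~\ref{thm:four}(1) has two consequences. The first extends the result
of~\cite{ss} on automorphisms.

\begin{corollary}
If $g+n=4$, every locally injective simplicial map $\CC(N)\to\CC(N)$ is induced by
a unique mapping class.
\end{corollary}

\begin{proof}
The map is induced by a mapping class on each set of the exhaustion. These classes
agree on the first set, so they are equal.
\end{proof}

\begin{corollary}
The complex $\CC(N_{g,n})$, $g\geq1$, is an increasing union of finite rigid sets
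if and only if $(g,n)\notin\{(1,2),(2,0),(2,1)\}$.
\end{corollary}

\begin{proof}
The cases $(1,0)$ and $(1,1)$ are trivial, the cases $(3,0)$ and $g+n\geq5$ are
proved in~\cite{irmak}, and $g+n=4$ is Theorem~\ref{thm:four}(1). Each of the three
excluded complexes has an isolated vertex $v$ and another vertex $v'$. On a set
containing both, the map that sends $v$ to $v'$ and fixes everything else is
simplicial and locally injective, but not injective.
\end{proof}

\section{Folding the Curve Complex for $g+n=4$}\label{sec:fold}

When $g+n=4$, the involution $\iota$ acts on Teichm\"uller space as a reflection in
a hypersurface. We prove Theorem~\ref{thm:four}(2) by folding the curve complex
along that hypersurface.

\begin{lemma}\label{lem:swap}
If $g+n=4$, no curve $c$ is adjacent to $\iota(c)$.
\end{lemma}

\begin{proof}
The quotient $N/\iota$ is the upper half of $\Sigma$, with each of the first $g$
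boundary semicircles folded in half. It is a disc with $g$ branch points in its
interior. Its boundary comes from fixed points of $\iota$ and from the holes.

Suppose that $c$ and $\iota(c)$ are disjoint geodesics for an $\iota$-invariant
hyperbolic metric. Then $c$ contains no fixed point, and projects injectively to a
simple closed curve $\bar c$ in the interior of the disc. The preimage of $\bar c$
is disconnected, so $\bar c$ surrounds an even number of branch points. If it
surrounds none, then $c$ bounds a disc. If it surrounds two, the preimage of its
inside is an annulus between $c$ and $\iota(c)$. If it surrounds four, then $n=0$
and the preimage of its outside is such an annulus. None of these can happen for
distinct closed geodesics.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}(2)]
Let $\mathcal T$ be the Teichm\"uller space of $N$, with the holes as cusps. For
any pants decomposition, the lengths of all its curves and the twists about its
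two-sided curves are global coordinates on $\mathcal T$~\cite{pp}. The
decomposition $\{\alpha_1,\dots,\alpha_g,[1,2]\}$ has one two-sided curve, and so
gives coordinates $(\ell,\tau)\in\R_{>0}^{g+1}\times\R$. Normalize the twist so
that $\tau=0$ on the metrics obtained by doubling the upper half of $\Sigma$. The
map $\iota$ fixes these points, preserves $\ell$, and reverses the direction of
twisting. Hence $\iota(\ell,\tau)=(\ell,-\tau)$.

By the collar lemma, applied in the orientation double cover, there is
$\epsilon>0$ such that distinct simple closed geodesics shorter than $\epsilon$ are
disjoint. Let $\mathcal T_c\subset\mathcal T$ be the set where the curve $c$ is
shorter than $\epsilon$. Coordinates adapted to $c$ show that $\mathcal T_c$ is
nonempty and connected. Similarly, $\mathcal T_c\cap\mathcal T_{c'}\neq\emptyset$
whenever $c$ and $c'$ are adjacent.

If $\iota(c)\neq c$, then these curves intersect by Lemma~\ref{lem:swap}. They have
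equal length at every fixed point of $\iota$, so $\mathcal T_c$ contains no such
point. Thus $\tau$ has constant nonzero sign on $\mathcal T_c$, and we call $c$
\textit{positive} or \textit{negative} accordingly. The map $\iota$ interchanges
positive and negative curves, and no positive curve is adjacent to a negative one.
Define
\[
\Phi(c)=\begin{cases}
\iota(c)&\text{if $c$ is negative},\\
c&\text{otherwise}.
\end{cases}
\]
On every edge, $\Phi$ agrees with the identity or with $\iota$. So $\Phi$ is
edge-preserving. The two curves of $\Sigma$ that meet each of $[1,2]$ and $[2,3]$
twice are interchanged by $\iota$, and hence have the same image under $\Phi$.
Therefore $\Phi$ is not injective, and no set containing these two curves is
edge-rigid.
\end{proof}

\end{document}
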